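\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\mf}{\mathfrak}
\newcommand{\F}{\mathbb F}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Positive intermediate Ricci curvature]{Homogeneous Spaces of Positive Intermediate Ricci Curvature in Large Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a simply-connected homogeneous $n$-manifold with positive $k$-th intermediate Ricci curvature is diffeomorphic to a sphere or a projective space once $n\geq 500k^2$. If the corank is fixed and $n$ is large, then $n>2k+13$ suffices; if the Euler characteristic is positive, then $n>2k+22$ suffices in every dimension. The last two bounds are sharp.
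\end{abstract}

\maketitle

Among the basic results on positive sectional curvature is the classification of the homogeneous examples, due to Berger, Wallach, Aloff--Wallach, and B\'erard-Bergery \cite{Be,Wa,AW,BB}; see \cite{WZ} for a modern proof. Its most visible feature is that, above dimension $24$, the only simply-connected examples are spheres and projective spaces.

Between positive sectional and positive Ricci curvature lies a chain of weaker conditions. For $1\leq k\leq n-1$, an $n$-manifold has \emph{positive $k$-th intermediate Ricci curvature}, written $\Ric_k>0$, if
$$\sec(X,Y_1)+\dots+\sec(X,Y_k)>0$$
for all orthonormal vectors $X,Y_1,\dots,Y_k$. The classification of homogeneous spaces with $\Ric_k>0$ is open already for $k=2$. The first thing to decide is whether the picture in large dimensions survives.

\begin{quote}
\textbf{Question:} Fix $k$. Is every simply-connected homogeneous space with $\Ric_k>0$ and sufficiently large dimension diffeomorphic to a rank one symmetric space?
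\end{quote}

There are reasons for doubt. The product $S^3\times S^3$ carries a homogeneous metric with $\Ric_2>0$, and so do $S^6\times S^7$ and $S^7\times S^7$ \cite{DDGR}. Moreover, Dom\'inguez-V\'azquez, Gonz\'alez-\'Alvaro, and Mouill\'e \cite{DGM} have constructed homogeneous spaces with $\Ric_k>0$ and $k<n/2$ in arbitrarily large dimensions, including infinitely many homotopy types in a single dimension.

Less is known about obstructions. The least possible $k$ has been computed for symmetric metrics \cite{AQZ,DGM}. Mouill\'e \cite{Mo} extended the basic tools for torus actions to this setting, and rigidity is known in the presence of a torus of rank about $n/2$ \cite{Mo,KM}. A transitive group, however, typically has much smaller rank. To our knowledge, the question has not been answered for any $k\geq 2$. We answer it for all $k$.

\begin{thm}\label{thm: main}
Let $M^n$ be a simply-connected homogeneous Riemannian manifold with $\Ric_k>0$. If $n\geq 500k^2$, then $M$ is diffeomorphic to $S^n$, $\mathbb{CP}^{n/2}$, or $\mathbb{HP}^{n/4}$.
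\end{thm}

\subsection*{Letting $k$ grow.} In view of the examples in \cite{DGM}, one would like to understand the whole range $k<n/2$. Write $M=G/H$ with $G$ compact and connected, and consider the \emph{corank}
$$r=\rank G-\rank H.$$
This number depends only on the rational homotopy groups of $M$, and it vanishes precisely when $\chi(M)>0$. Put
$$N(r)=\max\{\,480,\ 496r,\ (4r+5)(8r+11)\,\}.$$

\begin{thm}\label{thm: sharp}
Let $M^n$ be a simply-connected homogeneous Riemannian manifold of corank $r$ with $\Ric_k>0$. If $n\geq 2k+2$ and $n>N(r)$, then one of the following holds.
\begin{enumerate}
\item $M$ is diffeomorphic to $S^n$, $\mathbb{CP}^{n/2}$, or $\mathbb{HP}^{n/4}$.
\item $M=SU(m+2)/H$ with $SU(m)\subset H\subset S(U(m)\times U(2))$, and $n\leq 2k+5$.
\item $M=Sp(m+2)/H$ with $Sp(m)\subset H\subset Sp(m)\times Sp(2)$, and $n\leq 2k+13$.
\end{enumerate}
The inequalities in (2) and (3) are attained in arbitrarily large dimensions, with $r=1$.
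\end{thm}

Theorem \ref{thm: main} follows from this because the Bochner technique bounds the corank by $k$. Theorem \ref{thm: sharp} is proven in two steps. A count of coincidences among the weights of $H$ forces $H$ to contain a classical group in its standard embedding. Such a subgroup then produces a large space of non-positive directions for some Jacobi operator.

\begin{remark}
We have not tried to optimize $N(r)$, and we do not classify the examples of smaller dimension; for $k=2$, our results cover $n>992$. When $r$ is comparable to $\sqrt n$ or larger, as it is for Lie groups, we obtain only the quadratic bound of Theorem \ref{thm: main}. We do not know whether a linear bound holds there.
\end{remark}

When $r=0$, the hypothesis that $n$ be large can be removed. This gives a sharp extension of Wallach's dimension bound to every $k$, see Section \ref{sec: Euler}.

\section{Killing fields of least length}

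We write $K(X,Y)=\ip{R(X,Y)Y,X}$. For a non-zero vector $X$ and a subspace $E\perp X$ with orthonormal basis $\{Y_i\}$, put $\ric_E(X)=\sum_i K(X,Y_i)$. Averaging over the $k$-element subsets of a basis shows that $\Ric_k>0$ has the following consequence, which is the form in which we use it:
\begin{equation}\label{eqn: basic}
\ric_E(X)\leq 0 \quad\Longrightarrow\quad \dim E\leq k-1.
\end{equation}

In particular, a homogeneous space with $\Ric_k>0$ has positive Ricci curvature and is compact. If it is simply-connected, then the semi-simple part of its connected isometry group is transitive. We therefore assume throughout that $M=G/H$, where $G$ is compact, connected, and semi-simple, $H$ is connected, and $\mf h$ contains no non-zero ideal of $\mf g$. We fix Cartan subalgebras $\mf s\subset\mf h$ and $\mf t\subset\mf g$ with $\mf s\subset \mf t$.

The next statement is the homogeneous case of Mouill\'e's isotropy rank lemma \cite{Mo}, which extends Berger's theorem on zeros of Killing fields. We include a short proof.

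\begin{prop}[Mouill\'e]\label{prop: corank}
If $G/H$ has $\Ric_k>0$, then $r\leq k$.
\end{prop}

\begin{proof}
Assume $r\geq 1$. Choose an $r$-dimensional subspace $\mf a\subset\mf t$ which meets each of the finitely many Weyl group translates of $\mf s$ only in $0$. An element of $\mf t$ whose Killing field has a zero is conjugate into $\mf h$, hence into $\mf s$, and so lies in one of these translates. Thus $\mf a$ is a space of commuting Killing fields which injects into every tangent space.

Let $\mf a_0\subset\mf a$ be a hyperplane and $\mathcal A\subset \mf a$ a translate of $\mf a_0$ not containing $0$. The function $(p,X)\mapsto\frac12|X_p|^2$ is proper on $M\times\mathcal A$, so it has a minimum $(p,X)$. Put $f=\frac12|X|^2$. The first variation shows that $X_p$ is orthogonal to $\mf a_0(p)$ and to the image of $(\nabla X)_p$.

Take $Z\in T_pM$ and $Y\in\mf a_0$. Since $X$ and $Y$ are commuting Killing fields,
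$$\Hess f(Z,Z)=|\nabla_ZX|^2-K(X,Z) \quad\mbox{ and }\quad Z\ip{X,Y}=2\ip{\nabla_ZX,Y}.$$
The second variation along $t\mapsto(\exp_p(tZ),X+tY)$ is non-negative, and hence
$$K(X,Z)\leq|\nabla_ZX|^2+4\ip{\nabla_ZX,Y}+|Y|^2 .$$
Now let $E=\{Z\perp X_p \ | \ \nabla_ZX\in\mf a_0(p)\}$. This is the preimage of an $(r-1)$-dimensional subspace under an endomorphism of $X_p^\perp$, so $\dim E\geq r-1$. For $Z\in E$ we may take $Y_p=-\nabla_ZX$, which gives $K(X,Z)\leq 0$. The claim follows from \eqref{eqn: basic}.
\end{proof}

Our remaining obstructions come from the algebraic description of the curvature tensor, to which we now turn.

\section{Eigenvectors of the metric}

Fix an $\operatorname{Ad}(G)$-invariant inner product $Q$ on $\mf g$, and identify $T_{eH}M$ with the $Q$-orthogonal complement $\mf p$ of $\mf h$. The metric is given by
$$\ip{X,Y}=Q(LX,Y),$$
where $L:\mf p\to\mf p$ is positive, $Q$-symmetric, and commutes with $\operatorname{Ad}(H)$. For $X,Y\in\mf p$, put $B_\pm(X,Y)=\frac12([X,LY]\mp[LX,Y])$. The equivariance of $L$ implies that $B_+$ takes values in $\mf p$. P\"uttmann's formula \cite{Pu}, see also \cite{WZ}, reads
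\begin{align*}
K(X,Y)={}&Q(B_-(X,Y),[X,Y])-\tfrac34Q(L[X,Y]_{\mf p},[X,Y]_{\mf p})\\
&+Q(B_+(X,Y),L^{-1}B_+(X,Y))-Q(B_+(X,X),L^{-1}B_+(Y,Y)).
\end{align*}

Wilking and Ziller \cite{WZ} use the following computation for the smallest eigenvalue of $L$. We will need it for other eigenvalues.

\begin{lemma}\label{lemma: curvature}
Let $X,Y\in\mf p$ satisfy $LX=\lambda X$ and $[X,LY]=0$. Then $[X,Y]\in\mf p$ and
$$K(X,Y)=\sum_\nu\frac{(\lambda-\nu)(\lambda+3\nu)}{4\nu}\ Q([X,Y]_\nu,[X,Y]_\nu),$$
where $[X,Y]_\nu$ is the component in the $\nu$-eigenspace of $L$.
\end{lemma}

\begin{proof}
We have $B_+(X,X)=0$ and $B_\pm(X,Y)=\mp\frac\lambda2[X,Y]$. Thus $[X,Y]\in\mf p$, and the coefficient of $Q([X,Y]_\nu,[X,Y]_\nu)$ in the formula above is $\frac\lambda2-\frac{3\nu}4+\frac{\lambda^2}{4\nu}$.
\end{proof}

\begin{remark}
In the situation of the lemma, $K(X,Y)\leq 0$ whenever $[X,Y]$ only involves eigenvalues $\nu\geq\lambda$. In particular, commuting eigenvectors have $K(X,Y)=0$.
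\end{remark}

\section{Positive intermediate Ricci curvature on $G/H$}

Let $\F\in\{\mathbb R,\mathbb C,\mathbb H\}$ and $d=\dim_{\mathbb R}\F$. For an inner product space $V$ over $\F$, we write $\mf g(V)$ for $\mf{so}(V)$, $\mf{su}(V)$, or $\mf{sp}(V)$, respectively.

\begin{defin}
Let $\mf g_1=\mf g(U)$ be a classical simple ideal of $\mf g$. A block of size $m$ in $\mf g_1$ is a subalgebra $\mf g(V)$, where $V\subset U$ is an $\F$-subspace of dimension $m$. We require $m\geq3$, and $m\geq5$ if $\F=\mathbb R$.
\end{defin}

Blocks play a central role in the classification for $k=1$ given in \cite{WZ}. The first proposition below is a quantitative counterpart of the Block Lemma in that work. The second provides the block. In both, $G/H$ is assumed to have $\Ric_k>0$.

\begin{prop}\label{prop: block}
Assume $n\geq2k+2$ and that $\mf h$ contains a block $\mf g(V)\subset\mf g_1=\mf g(U)$. Take $V$ maximal with this property, and put $m=\dim_\F V$ and $p=\dim_\F U-m$. Then the connected subgroup with Lie algebra $\mf g_1$ is transitive on $M$, and $\mf h\cap\mf g_1$ preserves $V$. Furthermore, either
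\begin{enumerate}
\item $p=1$ and $M$ is diffeomorphic to $S^n$, $\mathbb{CP}^{n/2}$, or $\mathbb{HP}^{n/4}$, or
\item $p\geq2$ and $\ n-2k\leq d\,\big(4-(m-3)(p-2)\big)-3$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop: existence}
If $n\geq2k+2$ and $n>N(r)$, then $\mf h$ contains a block of size at least $6$.
\end{prop}

We first deduce the main results, and prove the propositions afterwards.

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
By Proposition \ref{prop: existence}, we may apply Proposition \ref{prop: block} with $m\geq6$. If $p=1$, we are in case (1). If $p\geq3$, then $n-2k\leq d-3\leq1$, contrary to our hypothesis. If $p=2$, then $2\leq n-2k\leq4d-3$. This rules out $d=1$, while $d=2$ and $d=4$ give cases (2) and (3). The examples attaining equality are in Section \ref{sec: examples}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{prop: corank}, $N(r)\leq N(k)<500k^2\leq n$. As $500k^2>2k+13$, Theorem \ref{thm: sharp} applies and only its first case can occur.
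\end{proof}

\subsection{Isotropy groups containing a block}
Here we prove Proposition \ref{prop: block}. Write $\mf g=\mf g_1\oplus\mf g'$ as a sum of ideals, and let $W$ be the orthogonal complement of $V$ in $U$. Since $\mf g_1\not\subset\mf h$, we have $p=\dim_\F W\geq1$. The isotypic decomposition of $\mf g$ under $\mf g(V)$ is
$$\mf g=\mf g(V)\oplus\mf m\oplus\mf c,$$
where $\mf m=\Hom_\F(V,W)$ is the off-diagonal part of $\mf g_1$ and $\mf c$ is the centralizer of $\mf g(V)$. Here $\mf c=\mf c_1\oplus\mf g'$, and $\mf c_1$ is isomorphic to the algebra of all skew-Hermitian endomorphisms of $W$. It acts on $V$ by scalars if $\F=\mathbb C$, and trivially otherwise.

The commutant of $\mf g(V)$ on $\mf m$ is $\End_\F(W)$, acting by composition. Hence $\mf h\cap\mf m=\Hom_\F(V,W')$ for some subspace $W'\subset W$. If $W'\neq0$, this space generates $\mf g(V\oplus W')$, contradicting the maximality of $V$. Therefore
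$$\mf h=\mf g(V)\oplus(\mf h\cap\mf c) \quad\mbox{ and }\quad \mf p=\mf m\oplus\mf q, \quad\mbox{ where } \mf q=\mf p\cap\mf c.$$
In particular, $\mf h\cap\mf g_1$ preserves $V$. With $q=\dim\mf q$, we have $n=dmp+q$. The operator $L$ preserves both $\mf m$ and $\mf q$, and on $\mf m$ it is composition with a Hermitian endomorphism $P$ of $W$.

\begin{lemma}\label{lemma: first count}
We have $\ k-1\geq d(m-1)(p-1)+\max\{0,\ q-dp+1\}$.
\end{lemma}

\begin{proof}
Let $w\in W$ be a unit eigenvector for the smallest eigenvalue $\lambda$ of $P$, and let $v\in V$ be a unit vector. Define $X\in\mf m$ by $Xv=w$, $Xw=-v$, and $X=0$ on the orthogonal complement of the $\F$-span of $v$ and $w$. Then $LX=\lambda X$, and $\lambda$ is the smallest eigenvalue of $L|_{\mf m}$.

The space $E_1=\Hom_\F(V\cap v^\perp,W\cap w^\perp)$ is $L$-invariant, orthogonal to $X$, and commutes with $X$. By Lemma \ref{lemma: curvature}, $K(X,\cdot)$ vanishes on $E_1$. Its dimension is $d(m-1)(p-1)$.

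Next, $[\mf c,X]$ is $Q$-orthogonal to $X$ and lies in the $dp$-dimensional space $\Hom_\F(v\F,W)$, which contains $X$. So $\dim[\mf c,X]\leq dp-1$, and
$$E_2=\{Y\in\mf q \ | \ [X,LY]=0\}$$
has dimension at least $q-dp+1$. For $Y\in E_2$ we have $[X,Y]\in\mf m$, so $K(X,Y)\leq0$ by Lemma \ref{lemma: curvature} and the choice of $\lambda$. As $\mf m\perp\mf q$, we may apply \eqref{eqn: basic} to the orthogonal sum $E_1\oplus E_2$.
\end{proof}

\begin{lemma}\label{lemma: second count}
If $\mf g_1+\mf h\neq\mf g$, then $k-1\geq dmp$.
\end{lemma}

\begin{proof}
The $Q$-orthogonal complement of $\mf g_1+\mf h$ is $\mf g'\cap\mf p\subset\mf q$. So there is a non-zero $Y\in\mf q$ with $LY\in\mf g'$, and then $[\mf m,LY]=0$. Let $\{X_i\}$ be a $Q$-orthonormal basis of $\mf m$ with $LX_i=\nu_iX_i$. The numbers $c_{ij}=Q([X_i,Y],X_j)$ are skew-symmetric in $i,j$. Applying Lemma \ref{lemma: curvature} to each pair $X_i,Y$ and then symmetrizing, we obtain
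$$\ric_{\mf m}(Y)=\sum_{i,j}c_{ij}^2\,\frac{(\nu_i-\nu_j)(\nu_i+3\nu_j)}{4\nu_i\nu_j}=-\sum_{i,j}c_{ij}^2\,\frac{(\nu_i-\nu_j)^2}{4\nu_i\nu_j}\leq0 .$$
Now apply \eqref{eqn: basic}.
\end{proof}

We can now complete the proof of Proposition \ref{prop: block}. If $\mf g_1+\mf h\neq\mf g$, then adding the inequalities in the two lemmas gives
$$2k-2\geq dmp+d(m-1)(p-1)+q-dp+1\geq n-d+1\geq n-3,$$
contradicting $n\geq2k+2$. Thus the subgroup with Lie algebra $\mf g_1$ has an open orbit, and so it is transitive. Its isotropy algebra is $\mf g(V)\oplus(\mf h\cap\mf c_1)$.

If $p=1$, then $\mf c_1$ is $0$, $\mathbb R$, or $\mf{sp}(1)$. Running through the subalgebras of $\mf c_1$ and using that $M$ is simply-connected, we see that $M$ is one of
$$S^m,\quad S^{2m+1},\quad \mathbb{CP}^m,\quad S^{4m+3},\quad \mathbb{CP}^{2m+1},\quad \mathbb{HP}^m.$$
If $p\geq2$, then Lemma \ref{lemma: first count} and the inequality $2\max\{0,x\}\geq x$ give
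$$n-2k\leq dmp+q-2-2d(m-1)(p-1)-(q-dp+1)=d\,\big(4-(m-3)(p-2)\big)-3 .$$
This proves Proposition \ref{prop: block}.

\subsection{Finding a block}\label{sec: weights}
We now prove Proposition \ref{prop: existence}. The difficulty is that distinct roots of $\mf g$ may agree on $\mf s$, in which case neither $\mf h$ nor $L$ need respect the root spaces. We will confine this behavior to a few coordinates.

Realize each classical simple ideal of $\mf g$ as $\mf{su}(\ell)$ or $\mf{sp}(\ell)$ with $\ell\geq2$, as $\mf{so}(2\ell+1)$ with $\ell\geq3$, or as $\mf{so}(2\ell)$ with $\ell\geq4$. Its roots are the usual vectors in $\mathbb R^\ell$, each of the form $\pm\epsilon_i\pm\epsilon_j$, $\pm\epsilon_i$, or $\pm2\epsilon_i$. We call each of the $\ell$ coordinates a \emph{node}. An exceptional ideal, together with the span of its roots, counts as a single node. In this way $\mf t^*$ is a subspace of a direct sum indexed by the nodes, and each root is supported on one node or on two nodes of the same ideal. Let $\Delta$ be the set of roots, and let $\mf g_\alpha=\mf g_{-\alpha}$ be the real, two-dimensional root space of $\alpha\in\Delta$.

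Consider the pairs $\alpha\neq\beta$ in $\Delta\cup\{0\}$ which agree on $\mf s$. Their differences lie in the annihilator of $\mf s$ in $\mf t^*$, which has dimension $r$. Choose at most $r$ such pairs whose differences span all the others, and call the roots occurring in these pairs \emph{marked}. A node is \emph{free} if it is not in the support of a marked root. There are at most $2r$ marked roots, so at most $4r$ nodes fail to be free. By construction,
\begin{equation}\label{eqn: free}
\mbox{elements of $\Delta\cup\{0\}$ which agree on $\mf s$ have the same component at every free node.}
\end{equation}

For a set $I$ of free nodes, let $\mf g_I$ be the sum of those $\mf g_\alpha$ for which $I$ is exactly the set of free nodes in the support of $\alpha$. We include $\mf t$ in $\mf g_\emptyset$. By \eqref{eqn: free}, distinct $\mf g_I$ have no $\mf s$-weight in common. Hence $\mf p$ is the orthogonal sum of the spaces $\mf p_I=\mf p\cap\mf g_I$, and each of these is $L$-invariant.

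An \emph{edge} is either a pair of free nodes in one classical ideal, or a single free exceptional node. If the support of $\alpha$ is an edge, then \eqref{eqn: free} shows that no other element of $\Delta\cup\{0\}$ agrees with $\alpha$ on $\mf s$. So $\mf g_\alpha$ is an irreducible $\mf s$-module of multiplicity one in $\mf g$. Either it lies in $\mf h$, or it lies in $\mf p$ and $L$ is scalar on it. We call an edge $e$ \emph{open} if $\mf p_e\neq0$, and \emph{closed} otherwise. Put
$$w(e)=\sum_{I\cap e\neq\emptyset}\dim\mf p_I .$$

\begin{lemma}\label{lemma: open edge}
If $e$ is an open edge, then $w(e)\geq n-k$. Consequently, if there are $j$ pairwise disjoint open edges, then
\begin{equation}\label{eqn: disjoint}
j(n-k)\leq n+8j(j-1).
\end{equation}
\end{lemma}

\begin{proof}
Take $0\neq X\in\mf g_\alpha\subset\mf p_e$, and let $\mf l$ be the sum of the $\mf g_I$ with $I\cap e=\emptyset$. If $\beta$ is a root whose support misses $e$, then $\alpha\pm\beta$ involves three nodes or more, or two ideals, so it is neither zero nor a root. Thus $[X,\mf l]=[X,\mf t]$, which is a line in $\mf g_\alpha$. The space $\mf p\cap\mf l$ is $L$-invariant, orthogonal to $X$, and of dimension $n-w(e)$. Hence
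$$E=\{Y\in\mf p\cap\mf l \ | \ [X,LY]=0\}$$
has dimension at least $n-w(e)-1$. For $Y\in E$, the vectors $X$ and $[X,Y]$ lie in the same eigenspace of $L$, so $K(X,Y)=0$ by Lemma \ref{lemma: curvature}. The first claim follows from \eqref{eqn: basic}.

For the second, add the inequalities for the $j$ edges. A space $\mf p_I$ is counted more than once only if $I$ consists of one node from each of two of the edges. There are at most $2j(j-1)$ such $I$. Each is counted twice and has $\dim\mf p_I\leq4$.
\end{proof}

If $\{a,b\}$ and $\{b,c\}$ are distinct closed edges, then $\{a,c\}$ is closed, because $\mf h$ is a subalgebra. So the free nodes of a classical ideal are partitioned into \emph{classes}, and an edge is closed precisely when its nodes are in the same class. For a class with $c\geq3$ nodes, the root spaces of its edges generate a block $\mf{su}(c)$, $\mf{sp}(c)$, or $\mf{so}(2c)$ inside $\mf h$.

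\begin{proof}[Proof of Proposition \ref{prop: existence}]
Assume that $n\geq2k+2$ and that $\mf h$ contains no block of size at least $6$. Then every class has at most five nodes, and at most two in an orthogonal ideal. We show that $n\leq N(r)$.

\medskip

\textbf{Case 1: some classical ideal has at least eight free nodes.} Number its free nodes so that each class is an interval. The edges $\{1,6\}$, $\{2,7\}$, and $\{3,8\}$ are then open, and \eqref{eqn: disjoint} gives $2n\leq3k+48$. As $2k\leq n-2$, we obtain $n\leq90$.

\medskip

\textbf{Case 2: Case 1 does not occur, but some edge $e$ is open.} By Lemma \ref{lemma: open edge}, $n<2(n-k)\leq 2w(e)$. Note that $w(e)$ is at most the number of roots whose support meets $e$. For an exceptional ideal this number is at most $240$, so $n<480$. For a classical ideal with $\ell$ nodes it is at most $8(\ell-2)+8$. Here $\ell\leq4r+7$, so $n<64r+96\leq N(r)$.

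\medskip

\textbf{Case 3: every edge is closed.} The free nodes of each classical ideal then lie in a single class. Suppose all nodes of some simple ideal were free. That ideal could not be orthogonal, as it would have at least three nodes. So it would be unitary, symplectic, or exceptional, and hence generated by the root spaces of its edges. It would then lie in $\mf h$, which is impossible.

Thus each simple ideal contains some number $t\geq1$ of marked roots, and these numbers add up to at most $2r$. An exceptional ideal has dimension at most $248t$. A classical one has $\ell\leq2t+5$ nodes, and so has dimension at most
$$\ell(2\ell+1)\leq(2t+5)(4t+11)=t\,\varphi(t), \quad\mbox{ where } \varphi(t)=8t+42+55/t.$$
Since $\varphi$ is convex and $\varphi(1)<248$, summing over the ideals yields
$$n\leq\dim\mf g\leq2r\max\{248,\varphi(2r)\}=\max\{496r,\ (4r+5)(8r+11)\}\leq N(r).\qedhere$$
\end{proof}

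\subsection{The extremal examples}\label{sec: examples}
It remains to see that the constants in Theorem \ref{thm: sharp} are best possible. The metrics below come from Wallach's construction \cite{Wa}, which was applied to $\Ric_k>0$ in \cite{DGM}. We claim no novelty for them and give the verification for completeness.

\begin{prop}
Let $\F=\mathbb C$ or $\mathbb H$ and $m\geq2$. The unit tangent bundle of $\mathbb{FP}^{m+1}$ has a homogeneous metric with $\Ric_k>0$ for $k=d(m-1)+1$.
\end{prop}

This space is simply-connected, has corank one, and has dimension $2d(m+1)-1=2k+4d-3$. As its dimension is odd and its $d$-th Betti number is one, it is neither a sphere nor a projective space.

\begin{proof}
Let $U_j$ denote the unitary group of $\F^j$. For this proof only, we allow $G$ to have a center and take
$$G=U_{m+2}\ \supset\ J=U_1\times U_{m+1}\ \supset\ H=\{\operatorname{diag}(z,z,A) \ | \ z\in U_1,\ A\in U_m\}.$$
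Write $\mf g=\mf j\oplus\mf b$ and $\mf j=\mf h\oplus\mf f$, orthogonally for the trace form. Let $L=1$ on $\mf b$ and $L=\frac12$ on $\mf f$. This is a Cheeger deformation of the normal metric. It has $\sec\geq0$, and $K(X,Y)=0$ implies $[LX,LY]=0$ and $[X_{\mf f},Y_{\mf f}]=0$; see \cite{Zi}. As $G/J$ is symmetric, it follows that $[X_{\mf b},Y_{\mf b}]=0$ as well.

The normal metrics on $G/J=\mathbb{FP}^{m+1}$ and on the sphere $J/H$ have positive curvature. So commuting vectors in $\mf b$, or in $\mf f$, are linearly dependent. Therefore every plane of zero curvature is spanned by commuting vectors $\xi\in\mf b$ and $\eta\in\mf f$. Identify $\xi$ with the non-trivial part $(x,v)\in\F\oplus\F^m$ of its first column, and write
$$\eta=\begin{pmatrix}-u&0&0\\0&u&-y^*\\0&y&0\end{pmatrix},\qquad u\in\operatorname{Im}\F,\quad y\in\F^m.$$
Then $[\eta,\xi]=0$ is equivalent to
$$ux+xu=y^*v \quad\mbox{ and }\quad yx+vu=0 .$$

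Fix $\xi\neq0$. If $x\neq0$, then $y$ is determined by $u$. If $x=0$, then $u=0$ and $y^*v=0$. Now fix $\eta\neq0$ instead. If $u\neq0$, then $v$ is determined by $x$. If $u=0$, then $x=0$ and $y^*v=0$. In all four cases the solutions form a space of dimension at most $d(m-1)$. Finally, a vector outside $\mf b\cup\mf f$ lies in at most one plane of zero curvature. So for every $X\neq0$, the Jacobi operator on $X^\perp$ is non-negative with nullity at most $d(m-1)$.
\end{proof}

\section{Spaces of positive Euler characteristic}\label{sec: Euler}

We apply the work above to the case $r=0$, where a sharp bound holds in all dimensions. For $k=1$, it is due to Wallach \cite{Wa}.

\begin{thm}\label{thm: Euler}
Let $M^n$ be a simply-connected homogeneous Riemannian manifold with $\chi(M)>0$ and $\Ric_k>0$. If $n>2k+22$, then $M$ is diffeomorphic to $S^n$, $\mathbb{CP}^{n/2}$, or $\mathbb{HP}^{n/4}$.
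\end{thm}

\begin{remark}
The constant $22$ cannot be lowered, since the $24$-dimensional space $F_4/Spin(8)$ has a homogeneous metric of positive sectional curvature \cite{Wa}.
\end{remark}

\begin{proof}
If $\mf h$ contains a block, the claim follows from Proposition \ref{prop: block}, whose second case would give $n\leq2k+13$. So we assume there is no block and show that $n\leq2k+22$.

In the language of Section \ref{sec: weights}, all nodes are free and every class has at most two nodes. As in Case 3 above, every simple ideal has an open edge. If there are two disjoint open edges, then $n\leq2k+16$ by \eqref{eqn: disjoint}. This happens if $\mf g$ is not simple. It also happens if $\mf g$ is classical with $\ell\geq4$: number the nodes so that classes are intervals, and take $\{1,3\}$ and $\{2,4\}$. If $\mf g$ is classical with $\ell\leq3$, or of type $G_2$, then $n\leq18$.

For the four remaining types, let $S$ be the set of positive roots $\alpha$ with $\mf g_\alpha\subset\mf p$, so that $n=2|S|$. Call two distinct positive roots \emph{neighbors} if they are not orthogonal. For $\alpha\in S$, let $\delta(\alpha)$ be the number of its neighbors in $S$ and $\sigma(\alpha)$ the number of roots in $S$ orthogonal to it. Then $|S|=1+\delta(\alpha)+\sigma(\alpha)$.

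If $\alpha$ is long and $\beta\perp\alpha$, then $\alpha\pm\beta$ are not roots, so $\mf g_\alpha$ and $\mf g_\beta$ commute. Lemma \ref{lemma: curvature} and \eqref{eqn: basic} give $2\sigma(\alpha)\leq k-1$, and hence
$$n-2k\leq2\big(\delta(\alpha)-\sigma(\alpha)\big)\qquad\mbox{for every long root } \alpha\in S.$$
It therefore suffices to find a long root in $S$ with $\delta-\sigma\leq11$.

\medskip

\textbf{Case: $\mf g$ of type $E_6$, $E_7$, or $E_8$.} All roots count as long. The neighbor graph on the positive roots is strongly regular, with parameters $(36,20,10,12)$, $(63,32,16,16)$, and $(120,56,28,24)$, respectively; see \cite{BV}. So its number of vertices $v$, degree $D$, and second largest eigenvalue $\theta$ are
$$(v,D,\theta)=(36,20,2),\quad(63,32,4),\quad(120,56,8).$$
Splitting the characteristic function of $S$ into a constant and a function of mean zero, we see that the average of $\delta$ over $S$ is at most $\theta+(D-\theta)|S|/v$. Hence, for some $\alpha\in S$, the integer $\delta-\sigma=2\delta+1-|S|$ is at most
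$$5,\qquad 9-|S|/9,\qquad 17-|S|/5,$$
respectively. This settles $E_6$ and $E_7$. In $E_8$, the neighbors of $\alpha$ form $28$ pairs $\{\beta,\gamma\}$ with $\alpha=\pm\beta\pm\gamma$. Since $\mf h$ is a subalgebra, each pair meets $S$. Thus $|S|\geq29$ and $\delta-\sigma<12$.

\medskip

\textbf{Case: $\mf g$ of type $F_4$.} If $S$ has no long root, then $n\leq24\leq2k+22$. Otherwise, suppose that $\delta-\sigma\geq12$ for every long root in $S$. The twelve positive long roots fall into three sets of four mutually orthogonal roots. A long root has fourteen neighbors: six short roots, and the eight long roots in the other two sets.

It follows that every long root in $S$ has $\sigma\leq2$ and has at least six long neighbors in $S$. So one of the three sets contains at least three roots of $S$. Any such root has $\sigma=2$, and hence $\delta=14$. The other two sets then lie entirely in $S$, and their elements have $\sigma\geq3$. This is a contradiction.
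\end{proof}

\begin{thebibliography}{DDGR}

\bibitem[AW]{AW} S.~Aloff and N.~Wallach, \emph{An infinite family of distinct 7-manifolds admitting positively curved Riemannian structures}, Bull. Amer. Math. Soc. \textbf{81} (1975), 93--97.

\bibitem[AQZ]{AQZ} M.~Amann, P.~Quast, and M.~Zarei, \emph{The flavour of intermediate Ricci and homotopy when studying submanifolds of symmetric spaces}, preprint (2020).

\bibitem[BB]{BB} L.~B\'erard-Bergery, \emph{Les vari\'et\'es riemanniennes homog\`enes simplement connexes de dimension impaire \`a courbure strictement positive}, J. Math. Pures Appl. \textbf{55} (1976), 47--67.

\bibitem[Be]{Be} M.~Berger, \emph{Les vari\'et\'es riemanniennes homog\`enes normales simplement connexes \`a courbure strictement positive}, Ann. Scuola Norm. Sup. Pisa \textbf{15} (1961), 179--246.

\bibitem[BV]{BV} A.~E.~Brouwer and H.~Van~Maldeghem, \emph{Strongly regular graphs}, Cambridge University Press, 2022.

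\bibitem[DDGR]{DDGR} J.~DeVito, M.~Dom\'inguez-V\'azquez, D.~Gonz\'alez-\'Alvaro, and A.~Rodr\'iguez-V\'azquez, \emph{Positive $\Ric_2$ curvature on products of spheres and their quotients via intermediate fatness}, preprint (2024).

\bibitem[DGM]{DGM} M.~Dom\'inguez-V\'azquez, D.~Gonz\'alez-\'Alvaro, and L.~Mouill\'e, \emph{Infinite families of manifolds of positive $k$th-intermediate Ricci curvature with $k$ small}, Math. Ann. \textbf{386} (2023), 1979--2014.

\bibitem[KM]{KM} L.~Kennard and L.~Mouill\'e, \emph{Positive intermediate Ricci curvature with maximal symmetry rank}, J. Geom. Anal. \textbf{34} (2024).

\bibitem[Mo]{Mo} L.~Mouill\'e, \emph{Torus actions on manifolds with positive intermediate Ricci curvature}, J. Lond. Math. Soc. \textbf{106} (2022), 3792--3821.

\bibitem[Pu]{Pu} T.~P\"uttmann, \emph{Optimal pinching constants of odd dimensional homogeneous spaces}, Invent. Math. \textbf{138} (1999), 631--684.

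\bibitem[Wa]{Wa} N.~Wallach, \emph{Compact homogeneous Riemannian manifolds with strictly positive curvature}, Ann. of Math. \textbf{96} (1972), 277--295.

\bibitem[WZ]{WZ} B.~Wilking and W.~Ziller, \emph{Revisiting homogeneous spaces with positive curvature}, J. Reine Angew. Math. \textbf{738} (2018), 313--328.

\bibitem[Zi]{Zi} W.~Ziller, \emph{Examples of Riemannian manifolds with non-negative sectional curvature}, Surv. Differ. Geom. \textbf{11} (2007), 63--102.

\end{thebibliography}

\end{document}
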